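# Nonperturbative conservation of the curvature perturbation for arbitrary matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a barotropic ideal fluid, the number of e-folds between two uniform density hypersurfaces is exactly homogeneous. We extend this conservation law to any causal and covariant evolution. We impose no equation of state, make no expansion in amplitudes or gradients, and require no smoothness of the small-scale dynamics. The primordial curvature perturbation is taken to be Gaussian and scale invariant, with power $A<1/3$. We prove that every bounded local observable, in particular the local expansion, differs from a constant by at most white noise. The change in the curvature perturbation of a region of volume $\mathcal V$ is then at most of order $(V/\mathcal V)^{1/2}$, where $V$ is the volume of the causal horizon. The numerical constant is independent of the dynamics, of $A$ and of the infrared cutoff, and the bound is optimal. We verify the hypotheses for observables built from solutions of the Einstein equations.

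## I. Introduction

The inhomogeneities observed today on large scales can be traced back to the primordial universe because the curvature perturbation $\zeta$ is conserved outside the horizon. This is well understood in linear theory [1,2]. The intervening history, however, may contain dissipation, phase transitions, turbulence and gravitational collapse. During such epochs the pressure is not adiabatic and the small scales are not perturbative.

An exact conservation law is known for a barotropic ideal fluid. Langlois and Vernizzi expressed it through a covector built from the local number of e-folds [3]. Enqvist, Högdahl, Nurmi and Vernizzi constructed scalars $\zeta_{(n)}$ that are conserved at every order and on all scales [4]. For other matter the exact equations acquire sources [4,5], and do not by themselves bound their cumulative effect. The gradient expansion does not fill this gap, since it assumes that the small scales can be smoothed away [6].

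The effect of short modes has mainly been studied perturbatively. Dilatation symmetry was used in [7,8] to establish the constancy of $\zeta$ in single-clock inflation, order by order in loops. Recent work has exhibited the cancellations at one loop [9,10] and identified a locality condition on the state that suppresses loop corrections [11].

A related question was raised in [12], where it was argued that a scale-invariant spectrum generates white noise in a curvature invariant, and hence a $k^{-4}$ term in the spectrum of the curvature perturbation. This was re-examined at second order in [13,14]. For radiation, Hu found that the contribution to the curvature perturbation is only white [13]. A white tail is what one expects from causal sources [15], but to our knowledge no nonperturbative proof has been given in the presence of scale-invariant primordial fluctuations.

Here we give such a proof. We replace the barotropic assumption of [3,4] by a statistical one on the initial state, namely that $\zeta$ is Gaussian and scale invariant. The evolution need only be covariant and causal, and the observable bounded. The results are Eqs. (22) and (23). They cannot be improved in general, and for a barotropic fluid their right hand sides vanish.

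We describe the primordial volume element by Kahane's Gaussian multiplicative chaos [16,17]. The use of dilatations follows [2,7,8]. The idea that such a random geometry has a universal limit near a typical point comes from the quantum cones of Liouville quantum gravity [18], which were extended to higher dimensions in [19]. What we add is a rate for this limit, uniform over all causal observables, and a variance bound that follows from it.

Section II recalls the integrated expansion and defines the primordial ensemble. The conservation law is derived in Sec. III. In Sec. IV we apply it to the Einstein equations and compare it with the standard results. Section V contains the conclusions.

## II. Covariant formalism

### A. Integrated expansion

Let $u^a$ be the four-velocity of the matter and $\tau$ its proper time. Along each worldline the volume element is multiplied by $e^{3\alpha}$, where

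$$\alpha=\frac13\int\nabla_au^a\,d\tau .\tag{1}$$

The quantity $\zeta_{(n)}$ of [4] is the $n$-th derivative of $\alpha$ along a curve of uniform density. For an ideal fluid the specific entropy $s$ is constant on each worldline, and the expansion between the densities $\rho_1$ and $\rho_2$ is

$$\Delta\alpha=\int_{\rho_2}^{\rho_1}\frac{d\rho}{3[\rho+p(\rho,s)]}.\tag{2}$$

If $p=p(\rho)$, this is the same on all worldlines, and every $\zeta_{(n)}$ is conserved. For general matter the problem is to bound the inhomogeneity of the expansion.

### B. Primordial volume element

We write $B_r$ for the open coordinate ball of radius $r$ about the origin. Fix a smooth radial function $\psi\ge0$ supported in $B_{1/2}$, with $\psi(0)>0$ and $\int\psi^2=1$, and put $\kappa=\psi*\psi$. The letters $C,c$ denote positive constants that depend only on $\psi$ and on any subscripts.

Let $\xi_t(x)$, $t\geq0$, be the centred Gaussian field with independent increments in $t$ and spatial covariance

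$$K_t(x)=\int_0^t\kappa(e^sx)\,ds .$$

It contains the wavelengths between $e^{-t}$ and $1$. We write $\xi$ and $K$ for $t=\infty$ and take the primordial perturbation to be $\zeta=\sqrt A\,\xi$. In Fourier space,

$$\hat K(k)=\frac1{k^3}\int_0^kq^2\hat\kappa(q)\,dq\ \ge\ \frac{c}{1+k^3}.\tag{3}$$

The dimensionless spectrum $Ak^3\hat K/2\pi^2$ tends to $A$ faster than any power of $1/k$. This is the Harrison–Zel'dovich spectrum, with the infrared cutoff as unit of length.

Set $\sigma=3\sqrt A$ and assume $0<A<1/3$, so that $\sigma^2<3$. Up to a constant rescaling, the volume element $e^{3\zeta}d^3x$ is

$$\mu(dx)=\lim_{t\to\infty}e^{\sigma\xi_t(x)-\sigma^2t/2}\,d^3x .\tag{4}$$

The limit exists in mean square on bounded sets. It has mean $d^3x$, full support and no atoms [16,17].

We need two standard facts. First, weighting by volume shifts the Gaussian field (the Cameron–Martin formula, see [20]). For $n=1,2$ and bounded measurable $G$ with compact support in the $x_i$,

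$$\mathbb E\int G(\mu;x)\prod_{i=1}^n\mu(dx_i)=\int e^{\sigma^2K(x_1-x_2)}\,\mathbb E\,G\big(e^{\sigma^2\sum_iK(\cdot-x_i)}\mu;x\big)\prod_{i=1}^nd^3x_i ,\tag{5}$$

where the prefactor is absent for $n=1$. Thus $\mu_*=e^{\sigma^2K}\mu\ge\mu$ is the volume element seen by an observer chosen at random according to volume.

Second, for $\sigma^2<6$ the mass of a ball has finite negative moments of all orders (Theorem 2.12 of [17]). Our $\mu$ is a conditional expectation of the chaos with $\sigma^2=3$, so Jensen's inequality makes the bound uniform in $A$:

$$\mathbb E\,\mu(B_1)^{-q}\le C_q,\qquad q>0 .\tag{6}$$

### C. Change of scale

Let $\mu^{(t)}$ and $\mu_*^{(t)}$ denote $\mu$ and $\mu_*$ in the coordinates $z=e^tx$. The field $\xi-\xi_t$ is a rescaled copy of $\xi$, independent of $\xi_t$. Calling its chaos $\mu'$, we have

$$\mu^{(t)}=\lambda_t\,e^{\sigma\eta_t}\mu',\qquad \lambda_t=e^{\sigma b_t-\sigma^2t/2-3t},\tag{7}$$

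$$\mu_*^{(t)}=e^{Y_t}e^{\sigma\eta_t^*}\mu'_*,\qquad Y_t=\sigma b_t-\beta t,\qquad\beta=3-\sigma^2/2>3/2 .\tag{8}$$

Here $b_t=\xi_t(0)$ is a standard Brownian motion, and

$$\eta_t(z)=\xi_t(e^{-t}z)-b_t,\qquad \eta_t^*=\eta_t+\sigma(\kappa_t-t),\qquad\kappa_t(z)=\int_0^t\kappa(e^{-s}z)\,ds .$$

The long modes therefore act on a small region through a constant factor and a smooth function that vanishes at its centre. We measure the size of that function by

$$N(\eta)=1+\sup_{B_5}\big(|\nabla\eta|+|\nabla^2\eta|\big),\qquad N_t=N(\eta_t),$$

where $\nabla^2$ is the Hessian. All derivatives of $\kappa_t$ of order $n\geq1$ are bounded by $C_n\min(t,1)$. In particular $N(\eta_t^*)\le N_t+C$.

With $\omega(u)=\min(e^u,e^{-u/3})$, the following bounds hold for every $p>0$:

$$\mathbb E\,e^{pN_t+qb_t}\le C_{p,q}\,e^{q^2t/2},\tag{9}$$

$$\sup_{u\in\mathbb R}\int_0^\infty dt\ \mathbb E\big[e^{pN_t}\,e^{3t}\lambda_t\,\omega(u+\ln\lambda_t)\big]\le C_p .\tag{10}$$

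The constant in (9) is locally bounded in $q$.

To prove them, write $\xi_t(e^{-t}z)=(b_t/t)\kappa_t(z)+\xi^\perp(z)$, with $\xi^\perp$ independent of $b_t$. The derivatives of $\xi^\perp$ of orders one to four have variances bounded uniformly in $t$. By the Sobolev inequality and Fernique's theorem, $N(\xi^\perp)$ has uniformly bounded exponential moments. Hence

$$\mathbb E\big[e^{pN_t}\,\big|\,b_t\big]\le C_p\,e^{C_p|b_t|/(1+t)} .$$

The weight $e^{qb_t-q^2t/2}$ shifts $b_t$ by $qt$, which changes the right hand side by a bounded factor. This gives (9).

In (10) the factor $e^{3t}\lambda_t$ is this weight with $q=\sigma$. The integrand is therefore at most $C_p\,\mathbb E[e^{C_p|b_t|/(1+t)}\omega(u+Y_t)]$. The event $|b_t|>1+t$ contributes at most $C_pe^{-t/4}$, by Cauchy–Schwarz. On its complement the exponential is bounded. The expected time spent by $Y_t$ in an interval $dy$ is at most $dy/\beta$, so $\int dt\,\mathbb E\,\omega(u+Y_t)\le4/\beta$. This gives (10).

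## III. Conservation for arbitrary matter

### A. Causal observables

Consider a quantity measured at some later time on the worldline through the origin. It is a measurable function $F(m)$ of the primordial volume element $m$, an atomless Radon measure of full support. Its value $F_x$ on the worldline through $x$ is obtained by translation. We call $F$ a *causal observable* if it has the following three properties.

**(a) Covariance.** $F$ is unchanged when $m$ is pushed forward by a dilatation, or by an element of a closed group $\mathcal G\subset O(3)$ that leaves no nonzero vector fixed. For a scalar one takes $\mathcal G=SO(3)$. For the components of a tensor of even rank, in a theory that respects parity, one takes $\mathcal G=\{\pm1\}$.

**(b) Causality.** There is a measurable radius $R(m)\in(0,\infty]$ that is invariant under $O(3)$ and scales as a coordinate length. Whenever $R(m)<r$, it satisfies

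$$m'\ge m\ \text{on }B_r\ \Rightarrow\ R(m')<r,\qquad\qquad m'=m\ \text{on }B_r\ \Rightarrow\ F(m')=F(m).$$

Moreover there is a finite $V>0$, the *horizon volume*, such that

$$\mathbb P\big(R(\lambda\mu)\ge1\big)\le(V/\lambda)^{4/3}\qquad\text{for all }\lambda>0 .\tag{11}$$

**(c) Boundedness.** $|F|\le M$. Since a constant can be subtracted, $M$ may be taken to be half the range of $F$.

The simplest radius is that of the ball of physical volume $v$,

$$r_v(m)=\sup\{r:\ m(B_r)\le v\}.$$

By (6) and Markov's inequality it obeys (11) with $V=Cv$. Horizons defined by geodesic distance are treated in Sec. IV.

We also allow random dynamics, such as bubble nucleation. In that case $F$ depends in addition on a marked Poisson process with intensity proportional to $m$. The process is transformed together with $m$ in (a), and on the event $R<r$ only its points in $B_r$ matter. Averaging over the process gives an observable with properties (a)–(c), and this average is understood in Sec. III B.

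No continuity of $F$ is assumed, so the evolution may be arbitrarily sensitive to the initial data.

Two tail estimates follow from (b). If $m\ge\lambda\mu$ on $B_1$, then

$$\mathbb P\big(R(m)\ge1\big)\le\min\{1,(V/\lambda)^{4/3}\}\le V/\lambda .\tag{12}$$

Applying this to (8) at fixed $\xi_t$ gives $\mathbb P(R(\lambda\mu_*)\ge e^{-t})\le(V/\lambda)\,\mathbb E\,e^{-Y_t+\sigma N(\eta_t^*)}$. Since $\beta+\sigma^2/2=3$, Eq. (9) yields

$$\mathbb P\big(R(\lambda\mu_*)\ge r\big)\le\frac{CV}{\lambda r^3},\qquad0<r\le1 .\tag{13}$$

### B. Response to long wavelengths

We first show that the mean of $F$ is almost independent of the long modes. We treat their gradients, and then their constant part.

Let $\eta$ be a deterministic smooth function with $\eta(0)=0$ and $1+|\nabla\eta|+|\nabla^2\eta|\le N$ on $B_2$. Let $m$ be any random measure that equals $\lambda e^{\sigma\eta}\mu_*$ on $B_1$, and put $\epsilon=V/\lambda$.

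Choose a smooth radial $\chi$, equal to $1$ on $B_1$ and supported in $B_2$. For $r\le1$ define $f_r(x)=\eta(x)\chi(x/r)$, and let $\bar f_r$ be its average over $\mathcal G$. The Cameron–Martin norm of $\xi$ is

$$\|f\|^2=\int\frac{d^3k}{(2\pi)^3}\frac{|\hat f|^2}{\hat K}.$$

For $f(x)=f_0(x/r)$ with $f_0$ supported in $B_2$, Eq. (3) gives

$$\|f\|^2\le C\int d^3q\,(r^3+q^3)|\hat f_0|^2\le C\|f_0\|^2_{C^2}.$$

The function $f_r$ vanishes at the origin. So does the gradient of $\bar f_r$, because it is a vector fixed by $\mathcal G$. Thus, for some $C_1\ge1$,

$$\|f_r\|\le C_1Nr,\qquad\|\bar f_r\|\le C_1Nr^2 .\tag{14}$$

Put $r_j=2^{-j}/(C_1N)$ and $G_j=F\,\mathbf 1\{r_j/2\le R<r_j\}$ for $j\geq0$. By (b), $G_j$ depends only on the measure in $B_{r_j}$, where $\eta$ can be replaced by $f=f_{r_j}$. The Cameron–Martin formula gives

$$\mathbb E\,G_j(m)-\mathbb E\,G_j(\lambda\mu_*)=\mathbb E\Big[G_j(\lambda\mu_*)\big(e^{W(f)-\|f\|^2/2}-1\big)\Big],\tag{15}$$

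where $W(f)$ is linear in $f$ and is a centred Gaussian of variance $\|f\|^2\le1$.

The last factor in (15) equals $W(f)$ plus a remainder whose $L^4$ norm is at most $C\|f\|^2$. Both $G_j$ and the ensemble are invariant under $\mathcal G$, so in the linear term $W(f)$ may be replaced by $W(\bar f)$. Hölder's inequality, with (13) and (14), then bounds the modulus of (15) by

$$CMN^2\,r_j^2\,\min\{1,\epsilon/r_j^3\}^{3/4}.$$

These terms decrease geometrically on both sides of $r_j=\epsilon^{1/3}$, and their sum is at most $CMN^2\epsilon^{2/3}$.

It remains to treat the event $R\ge r_0$. For $\lambda\mu_*$ its probability is at most $\min\{1,C\epsilon/r_0^3\}\le CN^2\epsilon^{2/3}$. The estimate just obtained, applied to $F=1$, gives the same bound for $m$. Altogether,

$$\big|\mathbb E\,F(m)-\mathbb E\,F(\lambda\mu_*)\big|\le CMN^2(V/\lambda)^{2/3}.\tag{16}$$

We turn to the dependence on $\lambda$. Define $g(u)=\mathbb E\,F(Ve^u\mu_*)$ and $P_tg(u)=\mathbb E\,g(u+Y_t)$. By dilatation invariance we may replace $\mu_*$ by $\mu_*^{(t)}$ in the definition of $g$. Applying (16) to (8) at fixed $\xi_t$, and then (9), we find

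$$|g(u)-P_tg(u)|\le CMe^{-2u/3},\qquad0\le t\le1 .\tag{17}$$

The function $\tilde g=\int_0^1P_tg\,dt$ differs from $g$ by at most the same amount. In the sense of distributions it satisfies

$$\tfrac12\sigma^2\tilde g''-\beta\tilde g'=P_1g-g .$$

Since $\tilde g$ is bounded, the growing homogeneous solution is absent, and

$$\tilde g'(u)=-\frac2{\sigma^2}\int_u^\infty e^{2\beta(u-s)/\sigma^2}\,(P_1g-g)(s)\,ds .$$

Hence $|\tilde g'(u)|\le CMe^{-2u/3}/\beta$, uniformly in $\sigma$. It follows that

$$\bar F\equiv\lim_{\lambda\to\infty}\mathbb E\,F(\lambda\mu_*)$$

exists and that $|g(u)-\bar F|\le CMe^{-2u/3}$. Combining this with (16),

$$\big|\mathbb E\,F(m)-\bar F\big|\le CMN^2(V/\lambda)^{2/3}.\tag{18}$$

This is a nonperturbative form of the separate universe property. The ratio $(V/\lambda)^{1/3}$ compares the horizon with the physical wavelength of the long modes, so their mean effect is of second order in gradients.

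### C. Evolution of perturbations

We now bound the fluctuations of $\tilde F_x=F_x-\bar F$. It costs nothing to include a deterministic background. We therefore take $m=\lambda e^{\sigma\eta}\mu$, with $\eta$ smooth and $\eta(0)=0$, and write $N=N(\eta)$. For a bounded measurable complex function $\phi$ supported in $B_1$, Eq. (5) gives

$$\mathbb E\Big|\int\phi\,\tilde F\,dm\Big|^2=\iint\phi(x)\overline{\phi(y)}\,\mathcal C(x,y)\,d^3x\,d^3y$$

with a symmetric kernel $\mathcal C$.

Fix $x\ne y$ in $B_1$ and define $t>0$ by $|x-y|=3e^{-t}$. Then $K(x-y)=K_t(x-y)$. In (5) we undo the shift of $\xi_t$ and keep the shift of $\xi-\xi_t$, which gives

$$\mathcal C(x,y)=e^{6t}\,\mathbb E[\Lambda_x\Lambda_y\,Q],\qquad\Lambda_x=\lambda\,e^{\sigma\eta(x)+\sigma\xi_t(x)-\sigma^2t/2-3t}.\tag{19}$$

Here $Q$ is the expectation of $\tilde F_x\tilde F_y$ at fixed $\xi_t$, with the short-wavelength chaos multiplied by $e^{\sigma^2(K-K_t)(\cdot-x)+\sigma^2(K-K_t)(\cdot-y)}$.

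Consider the balls of radius $e^{-t}$ about $x$ and $y$. The kernel $K-K_t$ vanishes at distances of $e^{-t}$ or more. At fixed $\xi_t$, the measures in the two balls are therefore independent, as are the Poisson points in them. The shift centred at $y$ does not reach the ball about $x$.

After rescaling, the measure in the ball about $x$ has the law of $\Lambda_xe^{\sigma\eta_x}\mu_*$ on $B_1$, where $\eta_x$ is the rescaled $\eta+\xi_t$ minus its value at $x$. The same holds at $y$. Let $N'=N+N_t$, with $N_t$ now centred at $x$. The ball of radius $5e^{-t}$ about $x$ lies in $B_5$ and contains the ball of radius $2e^{-t}$ about $y$. So $N'$ bounds the derivatives of both $\eta_x$ and $\eta_y$ on $B_2$, and $|\ln(\Lambda_y/\Lambda_x)|\le CN'$.

Let $S_x$ be the event that the causal radius at $x$ is less than $e^{-t}$. At fixed $\xi_t$, Eqs. (12) and (18) give

$$\mathbb P(S_x^c)\le e^{CN'}(V/\Lambda_x)^{4/3},\qquad\big|\mathbb E[\tilde F_x\mathbf 1_{S_x}]\big|\le CMe^{CN'}(V/\Lambda_x)^{2/3}.$$

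The second bound also uses $\mathbb P(S_x^c)\le\mathbb P(S_x^c)^{1/2}$. The same bounds hold at $y$.

By (b), the variables $\tilde F_x\mathbf 1_{S_x}$ and $\tilde F_y\mathbf 1_{S_y}$ are independent at fixed $\xi_t$. Their product differs from $\tilde F_x\tilde F_y$ only on $S_x^c\cup S_y^c$. Since also $|Q|\le4M^2$, we obtain

$$|Q|\le CM^2e^{CN'}\min\{1,(V/\Lambda_x)^{4/3}\}.\tag{20}$$

Inserting this into (19),

$$|\mathcal C(x,y)|\le CM^2V\,e^{6t}\,\mathbb E\big[e^{CN'}\Lambda_x\,\omega\big(\ln(\Lambda_x/V)\big)\big].$$

We have $\Lambda_x=\lambda e^{\sigma\eta(x)}\lambda_t$, with $\lambda_t$ centred at $x$, and $d^3y=108\pi e^{-3t}dt$ after angular integration. The integral over $y$ is therefore of the form (10), and

$$\int_{B_1}|\mathcal C(x,y)|\,d^3y\le CM^2V\lambda\,e^{CN}.$$

Using $2|\phi(x)\phi(y)|\le|\phi(x)|^2+|\phi(y)|^2$, we arrive at

$$\mathbb E\Big|\int\phi\,\tilde F\,dm\Big|^2\le Ce^{CN}M^2V\lambda\int|\phi|^2d^3x .\tag{21}$$

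This can be put in a form that does not refer to the infrared cutoff. Let $D$ be a ball of radius $e^{-t}\le1$. At fixed $\xi_t$, apply (21) to the measure (7). By (6), $\mathbb E[\mu(D)^{-1}|\xi_t]\le Ce^{CN_t}/\lambda_t$. In the Cauchy–Schwarz inequality the factors of $\lambda_t$ cancel, leaving

$$\mathbb E\Big[\mu(D)^{-1/2}\Big|\int_D\tilde F\,d\mu\Big|\ \Big|\ \xi_t\Big]\le CMV^{1/2}e^{CN_t}.$$

The mean of the last factor is bounded by (9). We have proved the following.

**Main result.** *Let $0<A<1/3$ and let $F$ be any causal observable, with bound $M$ and horizon volume $V$. For every bounded measurable $\phi$ supported in $B_1$,*

$$\mathbb E\Big|\int\phi(x)\,(F_x-\bar F)\,\mu(dx)\Big|^2\le C\,M^2\,V\int|\phi|^2\,d^3x .\tag{22}$$

*For every ball $D$ of radius at most $1$, the average $\langle F\rangle_D=\mu(D)^{-1}\int_DF_x\,\mu(dx)$ satisfies*

$$\mathbb E\Big[\sqrt{\mu(D)}\ \big|\langle F\rangle_D-\bar F\big|\Big]\le C\,M\sqrt V .\tag{23}$$

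*The constant $C$ depends only on $\psi$.*

Taking $\phi=e^{-ik\cdot x}$ on $B_1$ shows that the power spectrum of $(F-\bar F)\mu$, measured in that ball, is at most $CM^2V$ at every wavenumber.

### D. Optimality

The right hand side of (22) is attained up to a constant. Take a Poisson process of intensity $\mu/v$, whose points carry independent fair signs. Let $F_x$ be $M$ times the average sign of the points in the closed ball of radius $r_v$ about $x$, and zero if there are none. This is a causal observable with $V=Cv$ and $\bar F=0$.

Then $\int_{B_1}F\,d\mu=M\sum_z\pm\theta_z$, where the weight $\theta_z\ge0$ of the point $z$ does not depend on the signs. Each of the closed balls has volume at least $v$, and so contains a point with probability at least $1-e^{-1}$. By (5) and (13), for small $v$,

$$\mathbb E\sum_{z\in B_2}\theta_z\ge(1-e^{-1})\,|B_1|\,\mathbb P\big(r_v(\mu_*)<1\big)\ge c .$$

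The mean number of points in $B_2$ is $|B_2|/v$. The Cauchy–Schwarz inequality therefore gives

$$\mathbb E\Big|\int_{B_1}F\,d\mu\Big|^2=M^2\,\mathbb E\sum_z\theta_z^2\ \ge\ c\,M^2V .\tag{24}$$

## IV. Comparison with the standard approach

### A. Solutions of the Einstein equations

To obtain smooth initial data we remove the structure below a physical volume $v$, such as the Hubble volume at the end of inflation. Let $r(y)$ be the radius $r_v$ centred at $y$. Define

$$\gamma_{ij}=\Omega^2\delta_{ij},\qquad\Omega(x)=c_0\,v^{1/3}\int\psi\Big(\frac{x-y}{r(y)}\Big)\frac{d^3y}{r(y)^4},\tag{25}$$

with $c_0$ chosen so that $\Omega=e^\zeta$ when $\zeta$ is constant. This construction commutes with translations, rotations, reflections and dilatations.

The function $r$ has Lipschitz constant one. Only points with $\frac23r(x)\le r(y)\le2r(x)$ therefore contribute to (25), and

$$\Omega\ge\frac{c\,v^{1/3}}{r},\qquad|\partial^n\Omega|\le\frac{C_n\,v^{1/3}}{r^{1+n}}.$$

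Furthermore, $\Omega(x)$ is determined by the measure in any neighbourhood of the closed ball of radius $3r(x)$ about $x$.

The metric $\gamma$ is thus smooth, with curvature bounded by $Cv^{-2/3}$. We take the extrinsic curvature to be $H\gamma_{ij}$ with constant $H$, the matter to be at rest, and

$$16\pi G\rho=6H^2+{}^{(3)}\!R .$$

These data solve the constraints, with $\rho>0$ once $Hv^{1/3}$ exceeds a fixed number. Any further matter variables may be local functions of $\rho$ and of the curvature.

Suppose that the matter has a well-posed causal Cauchy problem. The maximal development of any open set of data is then unique [21] and depends continuously on the data. Fix $\tau$, a length $\ell$ and a bound $M$. Let $F$ be the value of a chosen scalar at proper time $\tau$ on the worldline through the origin, provided that

- this event lies in the development of the geodesic ball of radius $\ell$, and
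- the value has modulus at most $M$.

Otherwise set $F=0$. In particular, worldlines that end at a singularity before the time $\tau$ are omitted. If the matter model supplies a unique causal continuation through shocks, it may be used in place of the classical development.

Properties (a) and (c) hold by construction. To check (b), let $L=C(1+\ell/v^{1/3})\ge8$ and define

$$R(m)=\inf\big\{r:\ m\big(B(y,r/L)\big)>v\ \text{ for all }|y|\le r/2\big\},$$

where $B(y,s)$ is the ball of radius $s$ about $y$. This radius has the required symmetry and monotonicity.

If the condition in braces holds at $r$, then $\Omega\ge c\,v^{1/3}L/r$ on $B_{r/2}$. For $C$ large enough, the geodesic ball of radius $\ell$ lies inside $B_{r/2}$. The data there are determined by $m$ on $B_r$, and hence so is $F$.

If $R(\lambda\mu)\ge1$, the condition fails at $r=1/2$. Then one of $CL^3$ fixed balls of radius $1/(4L)$ has $\lambda\mu$-volume at most $v$. Equations (6), (7) and (9) give, for $s\le1$,

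$$\mathbb E\,\mu(B_s)^{-q}\le C_q\,s^{-3q-\sigma^2q(q+1)/2}.$$

Markov's inequality and a union bound now show that (11) holds, for any $q\ge4/3$, with

$$V=C_q\,v\,L^{\,3+3/q+9A(q+1)/2}.\tag{26}$$

For small $A$ and $\ell\gg v^{1/3}$, the exponent can be taken close to $3$, so that $V$ is essentially $\ell^3$.

### B. The curvature perturbation

Take $F=e^{3\alpha}$ at time $\tau$, with the omissions just described, and suppose that $\bar F\equiv a^3>0$. We define the curvature perturbation of a comoving ball $D$ through its volume,

$$e^{3\zeta_D(0)}=\frac{\mu(D)}{|D|},\qquad e^{3\zeta_D(\tau)}=\frac1{a^3|D|}\int_DF\,d\mu .$$

This is the nonlinear, coarse-grained form of $\zeta(\tau)=\zeta(0)+\delta\alpha$. The weight in the average is $\mu$, and not the Riemannian volume of (25). Modes below the cutoff are thus carried along by the flow without sourcing it.

By (23), with probability at least $1-\delta$,

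$$\Big|e^{3[\zeta_D(\tau)-\zeta_D(0)]}-1\Big|\le\frac{CM}{\delta\,a^3}\Big(\frac V{\mu(D)}\Big)^{1/2}.\tag{27}$$

In the usual notation, the violation of conservation is at most of order $(k\ell)^{3/2}$, up to the small correction in (26).

The choice $F=\rho e^{3\alpha}$ shows that the coarse-grained density at time $\tau$ is uniform to the same order. Equation (27) therefore refers, to this accuracy, to uniform density hypersurfaces.

In a theory that respects parity we may also take $F=h_{ij}/\Omega^2$. Here $h_{ij}$ is the metric orthogonal to the flow, in comoving coordinates, and the bound $M$ is imposed on its matrix norm. Rotational invariance gives $\bar F_{ij}\propto\delta_{ij}$. The whole spatial metric is then rescaled by a constant factor, up to white noise.

To compare with [3,4], consider an ideal fluid with $-1<w_-\le p/\rho\le w_+$, and let $F$ be the expansion (2) with $\rho_1>\rho_2$. It lies in an interval of half-width

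$$M=\frac16\Big(\frac1{1+w_-}-\frac1{1+w_+}\Big)\ln\frac{\rho_1}{\rho_2},$$

and we assign the midpoint to omitted worldlines. Equation (22) then bounds the accumulated effect of the non-adiabatic sources of [4], summed over all orders. For any barotropic fluid $\Delta\alpha$ is constant, so $M=0$ and the bound reduces to exact conservation.

Finally, by (22) the change $(F/a^3-1)\mu$ of the normalized volume element has a bounded spectrum. It therefore contains no $k^{-4}$ term of the kind proposed in [12]. For the curvature perturbation defined above, the white behaviour found at second order in [13] persists as an upper bound in the fully nonlinear theory, and for any matter.

## V. Conclusion

We have extended the conservation of the curvature perturbation from barotropic ideal fluids to arbitrary causal and covariant dynamics. For Gaussian scale-invariant initial conditions, the mean response of a bounded observable to long modes is of second order in gradients, Eq. (18). Its fluctuations are at most white, Eqs. (22) and (23), and this is optimal, Eq. (24). The dynamics enters only through the range of the observable and the volume of the horizon.

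The result is statistical, whereas the barotropic law holds for every smooth solution. It requires scale invariance on scales smaller than the averaging region. By (21), longer modes may have any statistics independent of the short ones. We have not treated a spectral tilt, primordial tensor modes, unbounded observables, or the quantum evolution during inflation considered in [7–11]. Within these limits, small-scale physics of any strength can add no more than white noise to the large-scale curvature perturbation.
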